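\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\BC{\mathbb C}\def\BP{\mathbb P}\def\BQ{\mathbb Q}
\def\FS{\mathfrak S}\def\s{\sigma}\def\t{\tau}\def\e{\varepsilon}
\def\ot{\otimes}\def\otc{\otimes\cdots\otimes}
\def\br{\underline R}\def\ar{\widetilde R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{On the degrees of the equations that bound border rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every lower bound on the asymptotic rank of a tensor is
witnessed, up to a factor as close to one as desired, by an equation of low
degree of a secant variety of the Segre variety. If a tensor with three
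factors has asymptotic rank at least $2r$, then some equation of $\s_r$ of
degree $10r^2$ is nonzero on it, whatever the dimensions. We give a formula
for such an equation. Combined with the recently announced value $\omega=9/4$,
this yields equations of degree at most $5n^{17/4}$ which separate $n\times n$
matrix multiplication from $\s_r$ for all $r\le \frac12n^{9/4}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A_1,\dots,A_k$, $k\ge3$, be complex vector spaces of dimensions
$a_1\le\dots\le a_k$, and let $V=A_1\otc A_k$. The {\it rank} $R(T)$ of
$T\in V$ is the least number of decomposable tensors with sum $T$. The closure
$\s_r\subset V$ of the set of tensors of rank at most $r$ is the cone over the
$r$-th secant variety of $Seg(\BP A_1\times\dots\times\BP A_k)$. The
{\it border rank} $\br(T)$ is the least $r$ with $T\in\s_r$. We write
$I_d(\s_r)$ for the space of homogeneous polynomials of degree $d$ vanishing
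on $\s_r$.

Landsberg and Manivel \cite{LM} proposed to bound the border rank of the matrix
multiplication tensor $M_{nmp}$ by computing $I_d(\s_r)$ one degree after
another, and evaluating the equations found. This raises the question of how
far one has to go. The general estimate is the degree of $\s_r$, for which
B\'ezout's theorem gives a bound exponential in $r(a_1+\dots+a_k)$.

Separating equations are known for small $r$. Koszul flattenings give
$\br(M_{nnn})\ge2n^2-n$ \cite{LO}, and equations separating $M_{222}$ from
$\s_6$ are given in \cite{HIL,DM}. Rank methods based on matrices of linear
forms cannot prove more than $O(n^2)$, see \cite{EGOW,Bu}. Kumar and Volk
\cite{KV} showed that equations of polynomial degree exist for much larger
$r$. Their argument is a dimension count, and does not say whether these
equations vanish at a prescribed tensor. In November 2026, OpenAI \cite{O2}
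announced that the exponent $\omega$ of matrix multiplication equals $9/4$,
so that $\br(M_{nnn})\ge n^{9/4}$. That work proceeds through Strassen's
asymptotic spectrum; see \cite{BT} for an account of its framework.

\medskip

In this paper we show that any bound of this asymptotic kind can be read off
from the ideal in polynomial degree. Let $\ar(T)\le\br(T)$ denote the
asymptotic rank, recalled in \S2. Our main result, Theorem \ref{main}, is that
if $\ar(T)\ge(1+\e)r$, then $I_d(\s_r)$ does not vanish at $T$ as soon as
$$d\ \ge\ K\,r\,\min(a_{k-1},r),\qquad
K=O\Big(\frac k\e\log\frac k\e\Big).$$
For $k=3$ and $\e=1$ one may take $K=10$. Thus equations of polynomial degree
determine the asymptotic rank of every tensor (Corollary \ref{complete}), and
the border rank of matrix multiplication up to a factor $n^{o(1)}$.

In \S3 we describe the common zeros of $I_d(\s_r)$ by a linear condition on
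the $d$-th Kronecker power. In \S4 we replace all of $I_d(\s_r)$ by a single
polynomial, built from an idempotent in a group algebra. The main theorem is
proved in \S5. In \S6 we treat matrix multiplication. We also obtain
Nullstellensatz certificates for Brent's equations whose degree is linear in
the number of unknowns, and a formula for $\omega$ in terms of symmetric
groups alone.

\medskip

The closest earlier work is that of Kaski and Micha\l ek \cite{KM}, who bound
the asymptotic rank of all tensors of a format when a set of low asymptotic
rank has no equation of a given degree, and of Christandl, Hoeberechts,
Nieuwboer, Vrana and Zuiddam \cite{CHNVZ}, who show that the sublevel sets of
asymptotic rank are closed. The idea of reading a linear relation among $d$-th
powers as a rank bound for a Kronecker power is theirs. Applied to one tensor,
their count requires a degree of order $\dim V$, which is exponential in $k$
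and equals $n^6$ for $M_{nnn}$. The improvement here comes from the
description of $I_d(\s_r)$ by contractions in \cite[\S3]{LM}.

Our result falls short of the goal of \cite{LM} in three respects. It proves
no new lower bound: the nonvanishing of our equations is deduced from a bound
on asymptotic rank. We do not claim that they cut out $\s_r$. And we know no
efficient way to evaluate them. The statement of \cite{O2}, whose proof we
have not checked, is used only in Corollary \ref{ninefourths} and in the last
sentence of \S6.

\section{Asymptotic ranks, especially of matrix multiplication}

The {\it Kronecker power} $T^{\boxtimes d}$ is the tensor $T^{\ot d}$, regarded
as a tensor with $k$ factors in $A_1^{\ot d}\otc A_k^{\ot d}$. Rank is
submultiplicative for Kronecker products, so one can define
$$\ar(T)=\lim_{d\to\infty}R(T^{\boxtimes d})^{1/d}
=\inf_{d\ge1}R(T^{\boxtimes d})^{1/d}.$$
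Clearly $\ar(T^{\boxtimes j})=\ar(T)^j$. It is classical that
$\ar(T)\le\br(T)$, see \cite{Str} or \cite[Ch.~15]{BCS}.

Write
$$M_{nmp}=\sum_{i=1}^n\sum_{j=1}^m\sum_{l=1}^p x_{ij}\ot y_{jl}\ot z_{li}.$$
The exponent $\omega\in[2,3]$ is defined by $R(M_{nnn})=n^{\omega+o(1)}$.
One has $R(M_{nmp})\ge(nmp)^{\omega/3}$ for all $n,m,p$
\cite[Prop.~15.5]{BCS}. Since $M_{nmp}^{\boxtimes d}\simeq M_{n^dm^dp^d}$,
it follows that
\begin{equation}\label{mm}
\ar(M_{nmp})\ge(nmp)^{\omega/3}.
\end{equation}

We shall use a simple form of inheritance. Linear maps $g_i:A_i\to A_i'$
induce a map $g=g_1\otc g_k$ which sends $\s_r$ into the corresponding variety
$\s_r'$. Hence if $P\in I_d(\s_r')$ is nonzero at $g(T)$, then
$P\circ g\in I_d(\s_r)$ is nonzero at $T$.

\section{Ideals of secant varieties in a fixed degree}

Fix $r,d\ge1$. Let $\Pi$ be the set of partitions of $\{1,\dots,d\}$ into at
most $r$ nonempty blocks. Note that $|\Pi|\le r^d$. For $\pi\in\Pi$, let
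$\FS_\pi\subset\FS_d$ be the subgroup preserving each block, and let
$p_\pi\in\BQ[\FS_d]$ be the average of its elements. If the blocks have sizes
$d_1,\dots,d_j$, then for any vector space $A$,
$$p_\pi A^{\ot d}\simeq S^{d_1}A\otc S^{d_j}A.$$
This space is spanned by the products $v_1\otc v_d$ whose factors are constant
on each block. Leaving out the last factor of $V$, we set
$$E_\pi=p_\pi A_1^{\ot d}\otc p_\pi A_{k-1}^{\ot d},\qquad
E=\sum_{\pi\in\Pi}E_\pi\ \subset\ A_1^{\ot d}\otc A_{k-1}^{\ot d}.$$
The next statement is a variant of the contraction criterion of
\cite[\S3]{LM}.

\begin{proposition}\label{zeros}
All the polynomials in $I_d(\s_r)$ vanish at $T$ if and only if
$T^{\boxtimes d}\in E\ot A_k^{\ot d}$.
\end{proposition}

\begin{proof}
Polynomials of degree $d$ on $V$ are linear forms on $S^dV$. So if $I_d(\s_r)$
vanishes at $T$, then $T^{\ot d}$ is a linear combination of powers
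$S^{\ot d}$, where $S=t_1+\dots+t_r$ and the $t_l$ are decomposable. Expand
$$S^{\ot d}=\sum_{f:\{1,\dots,d\}\to\{1,\dots,r\}}t_{f(1)}\otc t_{f(d)}.$$
The term indexed by $f$ lies in $E_\pi\ot A_k^{\ot d}$, where $\pi$ is the
partition into the nonempty fibers of $f$. This proves one implication.

Conversely, let $P\in I_d(\s_r)$, considered as an $\FS_d$-invariant linear
form on $V^{\ot d}$. Let $\pi\in\Pi$ have blocks of sizes $d_1,\dots,d_j$. For
decomposable $t_1,\dots,t_j$, the polynomial $P(c_1t_1+\dots+c_jt_j)$ in the
$c_l$ is zero. Taking the coefficient of $c_1^{d_1}\cdots c_j^{d_j}$, we see
that $P$ vanishes on a spanning set of $E_\pi\ot p_\pi A_k^{\ot d}$. Now let
$v\in E_\pi$ and $w\in A_k^{\ot d}$. Both $P$ and $v$ are invariant under the
diagonal action of $\FS_\pi$, so $P(v\ot w)=P(v\ot p_\pi w)=0$. Thus $P$
vanishes on $E\ot A_k^{\ot d}$.
\end{proof}

The space $E$ is spanned by decomposable tensors, and for large $d$ its
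dimension is not much more than $r^d$.

\begin{proposition}\label{rank}
If all the polynomials in $I_d(\s_r)$ vanish at $T$, then
$$R(T^{\boxtimes d})\ \le\ \dim E\ \le\
r^d\prod_{i=1}^{k-1}\binom{d+r(a_i-1)}{d}.$$
\end{proposition}

\begin{proof}
Each $E_\pi$ is a tensor product of subspaces of the $A_i^{\ot d}$. Hence $E$
has a basis $v_1,\dots,v_h$ consisting of decomposable elements of
$A_1^{\ot d}\otc A_{k-1}^{\ot d}$. By Proposition \ref{zeros} we can write
$T^{\boxtimes d}=\sum_l v_l\ot w_l$ with $w_l\in A_k^{\ot d}$. This gives the
first inequality.

If $\pi$ has blocks of sizes $d_1,\dots,d_j$, with $j\le r$, then
$$\dim p_\pi A_i^{\ot d}=\prod_{l=1}^j\binom{d_l+a_i-1}{d_l}
\le\binom{d+j(a_i-1)}{d}\le\binom{d+r(a_i-1)}{d}.$$
Indeed, the product is one of the terms in Vandermonde's expansion of the
middle binomial coefficient. Multiplying over $i<k$ and summing over $\pi$
gives the second inequality.
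\end{proof}

\section{Symmetric groups and a separating equation}

Consider the element
$$\Delta=\sum_{\pi\in\Pi}p_\pi\otc p_\pi\ \in\ \BQ[\FS_d]^{\ot(k-1)}
=\BQ[\FS_d^{k-1}].$$
It is self-adjoint in the regular representation, so its minimal polynomial
has simple roots. Let $\mu(x)\in\BQ[x]$ be this polynomial with the factor $x$
removed, if it occurs. Put
$$e_{r,d}=\mu(\Delta)/\mu(0).$$
In any representation, $e_{r,d}$ acts as the identity on $\ker\Delta$ and as
zero on the other eigenspaces of $\Delta$. It depends only on $k$, $r$ and $d$.

Choose Hermitian products on the $A_i$, linear in the first argument. Let
$\FS_d^{k-1}$ act on $A_1^{\ot d}\otc A_k^{\ot d}$ through the first $k-1$
factors. To $T\in V$ we attach the following polynomial of degree $d$ in
$S\in V$:
\begin{equation}\label{PT}
P_{T,r,d}(S)=\langle\, e_{r,d}\,S^{\boxtimes d},\ T^{\boxtimes d}\,\rangle .
\end{equation}

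\begin{proposition}\label{one}
The polynomial $P_{T,r,d}$ belongs to $I_d(\s_r)$, and $P_{T,r,d}(T)\ge0$.
Moreover $P_{T,r,d}(T)>0$ if and only if some element of $I_d(\s_r)$ is
nonzero at $T$.
\end{proposition}

\begin{proof}
On $A_1^{\ot d}\otc A_{k-1}^{\ot d}$, the operator $p_\pi\otc p_\pi$ is the
orthogonal projection onto $E_\pi$. The kernel of a sum of positive
semidefinite operators is the intersection of their kernels. So
$\ker\Delta=E^\perp$, and $e_{r,d}$ is the orthogonal projection onto
$E^\perp$. By Proposition \ref{zeros}, $e_{r,d}S^{\boxtimes d}=0$ exactly when
$I_d(\s_r)$ vanishes at $S$. This holds for $S\in\s_r$, which proves the first
claim. The others follow from
$P_{T,r,d}(T)=\|e_{r,d}T^{\boxtimes d}\|^2$.
\end{proof}

\section{Equations and asymptotic rank}

For $K>0$ set $\gamma(K)=(1+1/K)(1+K)^{1/K}$.

\begin{lemma}\label{binom}
\begin{enumerate}
\item If $d\ge Ks$, then $\binom{d+s}{d}\le\gamma(K)^d$.
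\item One has $\gamma(10)^2<2$.
\item If $u\ge2$ and $K=4u\log(2u)$, then $\log\gamma(K)<1/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial theorem gives $\binom{d+s}{s}K^{-s}\le(1+1/K)^{d+s}$. That is,
$$\binom{d+s}{s}\le(1+1/K)^d(1+K)^s,$$
and (1) follows from $s\le d/K$. For (2), note that $11<1.62^5$, so
$$\gamma(10)^2=1.21\cdot11^{1/5}<1.21\cdot1.62<2.$$
For (3), we have $\log(2u)\le u-\frac12$ when $u\ge2$, hence $1+K\le4u^2$.
Therefore
$$\log\gamma(K)\le\frac{1+\log(1+K)}K
\le\frac{1+2\log(2u)}{4u\log(2u)}<\frac1u.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
Let $0<\e\le1$, $u=(k-1)/\log(1+\e)$ and $K=4u\log(2u)$. Suppose that
$T\in A_1\otc A_k$ satisfies $\ar(T)\ge(1+\e)r$. Then for every integer
$$d\ \ge\ K\,r\,\min(a_{k-1},r),$$
the equation $P_{T,r,d}\in I_d(\s_r)$ is nonzero at $T$.
If $k=3$ and $\ar(T)\ge2r$, the same holds with $K=10$.
\end{theorem}

\begin{proof}
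By Proposition \ref{one}, it suffices to find any element of $I_d(\s_r)$ that
is nonzero at $T$. Let $A_i'\subset A_i$ be the smallest subspaces with
$T\in A_1'\otc A_k'$. The dimension of $A_i'$ is the rank of the flattening
$A_i^*\to\bigotimes_{j\ne i}A_j$ defined by $T$.

Suppose first that $\dim A_i'>r$ for some $i$. Then some minor of size $r+1$
of this flattening is nonzero at $T$, and this minor vanishes on $\s_r$. We
have $d\ge r+1$. Multiplying by a power of a linear form which is nonzero at
$T$ gives the required equation.

Otherwise, choose projections $A_i\to A_i'$. By inheritance we may replace the
$A_i$ by the $A_i'$, which does not change $\ar(T)$. After reordering the
factors by dimension, the first $k-1$ of them have dimension at most the
original value of $\min(a_{k-1},r)$. In the new format we therefore have
$d\ge Kr(a_i-1)$ for all $i<k$.

Assume that $I_d(\s_r)$ vanishes at $T$. Proposition \ref{rank} and Lemma
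\ref{binom}(1) give
$$\ar(T)\le R(T^{\boxtimes d})^{1/d}\le r\,\gamma(K)^{k-1}.$$
Since $u\ge2$, Lemma \ref{binom}(3) shows that the right hand side is less
than $r\exp((k-1)/u)=(1+\e)r$. This is a contradiction. For $k=3$ and $K=10$,
use Lemma \ref{binom}(2) instead.
\end{proof}

\begin{remark}
The space $I_d(\s_r)$ is a module for $G=GL(A_1)\times\dots\times GL(A_k)$, so
it is spanned by the translates of its highest weight vectors. Under the
hypothesis of the theorem, one of these vectors is nonzero at a general point
of the orbit $G\cdot T$. The search by highest weight vectors of
\cite[\S4]{LM} therefore succeeds in the stated degree.
\end{remark}

Fix $k$, and let $K$ be the constant of Theorem \ref{main} for $\e=1$. For
$T\ne0$, let $\rho(T)$ be the least $r\ge1$ such that all the equations of
$\s_r$ of degree $\lceil Kr^2\rceil$ vanish at $T$.

\begin{corollary}\label{complete}
For every nonzero tensor $T$,
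$$\tfrac12\ar(T)<\rho(T)\le\br(T),\qquad
\lim_{j\to\infty}\rho(T^{\boxtimes j})^{1/j}=\ar(T).$$
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{main}, and the second is clear. Applied
to $T^{\boxtimes j}$, they give
$\frac12\ar(T)^j<\rho(T^{\boxtimes j})\le R(T^{\boxtimes j})$.
\end{proof}

\section{Equations for matrix multiplication}

In this section $k=3$, and the standard bases are taken to be orthonormal.

\subsection{Case of $M_{nnn}$}
For $r<n^2$, minors of flattenings separate $M_{nnn}$ from $\s_r$. Beyond that
range we have the following.

\begin{theorem}\label{matrix}
Let $1\le r\le\frac12n^\omega$ and $m=\lceil(2r)^{3/\omega}/n^2\rceil$. Then
$m\le n$, and for every $d\ge10\,rnm$ the equation
$P_{M_{nnn},r,d}\in I_d(\s_r)$ is positive at $M_{nnn}$. In particular this
holds for $d=10\,rn^2$.
\end{theorem}

\begin{proof}
We have $(2r)^{3/\omega}\le n^3$, so $1\le m\le n$. The tensor $M_{nmn}$ is the
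image of $M_{nnn}$ under coordinate projections. Its factors have dimensions
$nm$, $nm$ and $n^2$. By \eqref{mm},
$$\ar(M_{nmn})\ge(n^2m)^{\omega/3}\ge2r.$$
Theorem \ref{main} gives an equation of degree $d$ which is nonzero at
$M_{nmn}$. We conclude by inheritance and Proposition \ref{one}.
\end{proof}

The inequality $\omega\le9/4$ is proved in \cite{O1}, see also \cite{AVZ}. We
now use the statement of \cite{O2} that $\omega=9/4$.

\begin{corollary}\label{ninefourths}
Assume $\omega=9/4$. For $n^2\le r\le\frac12n^{9/4}$, there is an equation of
$\s_r$ which is nonzero at $M_{nnn}$ and has degree at most
$$\min\big(51\,r^{7/3}/n,\ 5\,n^{17/4}\big).$$
For every $r<n^{9/4}$, there is one of degree $O(n^{53/4}\log n)$.
\end{corollary}

\begin{proof}
In the first range $(2r)^{4/3}/n^2\ge1$, so $m\le2(2r)^{4/3}/n^2$. Thus
$$10\,rnm\le20\cdot2^{4/3}r^{7/3}/n\le51\,r^{7/3}/n.$$
Also $10\,rnm\le10\,rn^2\le5n^{17/4}$.

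If $r<n^{9/4}$, then $r^4\le n^9-1$, since both $r^4$ and $n^9$ are integers.
Hence
$$n^{9/4}/r\ge(1+n^{-9})^{1/4}\ge1+n^{-9}/6.$$
Apply Theorem \ref{main} with $\e=n^{-9}/6$, for which $K=O(n^9\log n)$.
\end{proof}

For instance, for each constant $C$ and all large $n$, the bound
$\br(M_{nnn})>Cn^2$ is witnessed in degree $O(n^{11/3})$.

\subsection{Brent's equations}
Let $S(v)=\sum_{l=1}^r\alpha_l\ot\beta_l\ot\gamma_l$, where $v$ stands for the
$N=3rn^2$ coordinates of the vectors $\alpha_l,\beta_l,\gamma_l\in\BC^{n^2}$.
The coordinates $f_\nu(v)$ of $M_{nnn}-S(v)$ are Brent's cubic equations for a
bilinear algorithm with $r$ multiplications. When they have no solution, the
effective Nullstellensatz \cite{Ko} gives a certificate of degree at most
$3^N$.

\begin{corollary}
If $1\le r\le\frac12n^\omega$, there is an identity $1=\sum_\nu g_\nu f_\nu$
with $\deg(g_\nu f_\nu)\le10N$ for all $\nu$.
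\end{corollary}

\begin{proof}
Let $P$ be the equation of degree $d=10\,rn^2$ given by Theorem \ref{matrix},
and write $M=M_{nnn}$. Expanding at $M$ gives
$$P(M)-P(S)=\sum_\nu h_\nu(S)\,(M_\nu-S_\nu),\qquad\deg h_\nu\le d-1.$$
Substitute $S=S(v)$, so that $P(S)$ vanishes identically, and divide by
$P(M)$. Each term has degree at most $3d=10N$.
\end{proof}

\subsection{A formula for the exponent}
The value of our equation at $M_{nnn}$ can be written without tensors. Let
$c(\s)$ be the number of cycles of a permutation $\s$. Write
$e_{r,d}=\sum e(\s,\t)\,\s\ot\t$, and define
$$q_{r,d}(x)=\sum_{\s,\t\in\FS_d}e(\s,\t)\,
x^{c(\s)+c(\t)+c(\s^{-1}\t)}\ \in\ \BQ[x].$$

\begin{proposition}
One has $P_{M_{nnn},r,d}(M_{nnn})=q_{r,d}(n)$. If $n(r)$ denotes the least
positive integer which is not a root of $q_{r,10r^2}$, then
$$n(r)\le\lceil(2r)^{1/\omega}\rceil,\qquad
\omega=\lim_{r\to\infty}\frac{\log r}{\log n(r)}.$$
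\end{proposition}

\begin{proof}
The tensor $M_{nnn}^{\boxtimes d}$ is the sum of the orthonormal vectors
$x_{IJ}\ot y_{JL}\ot z_{LI}$, for $I,J,L\in\{1,\dots,n\}^d$. The pair $(\s,\t)$
sends such a vector to another term of this sum exactly when $\s I=I$,
$\t L=L$ and $\s J=\t J$. Otherwise its image is orthogonal to all the terms.
The number of triples satisfying these conditions is
$n^{c(\s)+c(\t)+c(\s^{-1}\t)}$. With \eqref{PT}, this proves the first claim.

By \eqref{mm} and Theorem \ref{main}, $q_{r,10r^2}(n)>0$ whenever
$n^\omega\ge2r$. This gives the bound on $n(r)$. On the other hand, for
$n=n(r)$ an equation of $\s_r$ is nonzero at $M_{nnn}$, so $R(M_{nnn})>r$.
Hence $n(r)\to\infty$ and $r<n(r)^{\omega+o(1)}$. The two estimates give the
limit.
\end{proof}

\begin{example}
Take $r=1$ and $d=2$. Let $s$ be the transposition and $p=(1+s)/2$. Then
$\Delta=p\ot p$ and $e_{1,2}=1-p\ot p$, so
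$$q_{1,2}(x)=x^6-\tfrac14(x^6+3x^4)=\tfrac34x^4(x^2-1).$$
Its only positive root is $1$, as it should be.
\end{example}

Thus the equality $\omega=9/4$ is equivalent to a statement about the group
algebras of $\FS_d\times\FS_d$: the first positive integer at which
$q_{r,10r^2}$ does not vanish is $r^{4/9+o(1)}$.

\end{document}
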